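\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{Random Order Semi-Streaming Submodular Maximization\\via Deferred Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder, Feldman, Liu and Sarkar recently gave single-pass random order semi-streaming algorithms for submodular maximization subject to matroids, matroid $p$-parity, $p$-exchange systems and $p$-systems. We give a short proof of all their approximation ratios, using slightly less memory, and of their multi-pass theorem for matroids. The proof rests on two elementary arguments. The first replays an algorithm as a sequence of questions of the form ``is this element in that part of the stream?'', and supplies both the memory bound and the progress bound. The second counts the optimal elements blocked by a prefix of a greedy solution, and replaces the multiple-exchange machinery of the original proof.
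\end{abstract}

\section{Introduction}

The maximization of a submodular function over a family of feasible sets has been studied since the 1970s~\cite{FNW78}. An instance consists of a non-negative submodular function $f$ over a ground set $\cN$ of $n$ elements and an independence system $(\cN,\cI)$ of rank $r$. One looks for a set of $\cI$ whose value is close to that of an optimal set $\OPT$. How close one can get depends on the class of the independence system. Section~\ref{sec:prelim} defines the classes that we consider.

In the data stream model, the elements are presented one at a time, and a \emph{semi-streaming} algorithm may keep only $r\cdot\mathrm{polylog}(n)$ of them. Besides polynomial time algorithms, one considers \emph{fixed-parameter tractable} (FPT) algorithms, whose running time may depend arbitrarily on $r$. We are interested in streams whose order is uniformly random. This setting was studied for cardinality constraints in~\cite{ASS19,LRVZ21,RZ22}, and for matroids in~\cite{Sha20,FLNSZ21,NVZ25}. Buchbinder et al.~\cite{BFLS26} then obtained results for many classes of constraints at once, including the first single-pass ratios below $2$ for monotone objectives over a general matroid.

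Aggarwal~\cite{Agg26} has since improved several of their ratios for parametrized classes. For $p$-systems he does so by repeating their filter over many epochs, and for systems with bounded exchanges he uses local search. His theorems do not subsume theirs (for example, they do not go below $2$ in the above matroid problem), and we know of no proof of the full result of~\cite{BFLS26} other than the original one.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{BFLS26}. As in that paper, $p$ is treated as a constant.

\begin{theorem}[Single-pass algorithms]\label{thm:single}
For every small enough $\eps>0$, each ratio in the last two columns of Table~\ref{tab} is achieved, up to an additive $O(\eps)$, by a single-pass random order algorithm that stores
\[
O\big(\eps^{-2}(r+\log\eps^{-1})\log(r/\eps)\big)
\]
elements.
\end{theorem}

The table contains every ratio claimed in Theorem~1.1 of~\cite{BFLS26}. The memory bound there is $O(r\eps^{-2}\log^2(r/\eps))$, which is never smaller than ours.

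\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|l|c|c}
Constraint & Obj. & $c$ & Offline ratio $\alpha$ & FPT & Poly\\\hline
Matroid & MS & $1$ & $\frac{e}{e-1}$ \cite{CCPV11} & $1.801$ & $1.972$\\
 & NS & $1$ & $2.494$ \cite{BF24} & -- & $3.494$\\\hline
Matching, matroid & MS & $2$ & -- & $3$ & --\\
$2$-intersection & NS & $2$ & $4$ \cite{FNSW11,LSV10} & $3$ & $6$\\\hline
Matroid $p$-parity, & L & $p-1$ & $(p+1)\ln2$ \cite{FW26} & $p$ & $(1+\ln2)p-1+\ln2$\\
$p$-matchoid, matroid & MS & $p$ & $\frac{2p\ln2}{1+\ln2}+O(\sqrt p)$ \cite{FW26} & $p+1$ & $\frac{p+3p\ln2}{1+\ln2}+O(\sqrt p)$\\
$p$-intersection & NS & $p$ & $\frac{2p\ln2}{1+\ln2}+O(p^{2/3})$ \cite{FW26} & $p+1$ & $\frac{p+3p\ln2}{1+\ln2}+O(p^{2/3})$\\\hline
$p$-Exchange & L & $p-1$ & $\frac{p+1}{2}$ \cite{FNSW11} & $p$ & $\frac{3p-1}{2}$\\
 & MS & $p$ & $\frac{p+3}{2}$ \cite{War12} & $p+1$ & $\frac{3p+3}{2}$\\
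 & NS & $p$ & $p+1+\frac1{p-1}$ \cite{FNSW11} & $p+1$ & $2p+1+\frac1{p-1}$\\\hline
$p$-System & L & $p$ & $p$ \cite{Jen76} & $p+1$ & $2p$\\
 & MS & $p+1$ & $p+1$ \cite{FNW78} & $p+2$ & $2p+2$\\
 & NS & $p+1$ & $p+O(\sqrt p)$ \cite{FHK23} & $p+2$ & $2p+O(\sqrt p)$\\\hline
$p$-Extendible & NS & $p+1$ & $p+2+\frac1p$ \cite{FHK23} & $p+2$ & $2p+3+\frac1p$
\end{tabular}
\caption{The ratios of Theorem~\ref{thm:single}. L, MS and NS stand for linear, monotone submodular and general non-negative submodular objectives. An offline ratio $\alpha$ means that, for fixed $p$ and $\eps>0$, the cited work gives a polynomial time algorithm whose expected value is at least $f(\OPT)/(\alpha+\eps)$. These are the offline results used in~\cite{BFLS26}. Outside the first row, the last two columns equal $c+1$ and $c+\alpha$.}\label{tab}
\end{table}

The same argument yields the second algorithmic theorem of~\cite{BFLS26}, in which every pass has its own independent random order. Their lower bound for adversarial order is a separate result, which we do not revisit.

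\begin{theorem}[Multi-pass algorithm]\label{thm:multi}
For a monotone submodular objective, a matroid constraint and every small enough $\eps>0$, a ratio of $\frac e{e-1}+\eps$ can be achieved with $O(\log(1/\eps))$ random order passes and $O(r/\eps)$ stored elements.
\end{theorem}

\subsection*{Techniques}

We keep the outer plan of~\cite{BFLS26}, which has a filtering component and a boosting component, and we combine the two as they do. What we replace is the work inside the components.

The first component builds a solution from the beginning of the stream and uses it to filter the rest. Let $k=p-1$ if the constraint is a matroid $p$-parity or a $p$-exchange system, and let $k=p$ for any other $p$-system. Let $c=k$ if $f$ is linear, and $c=k+1$ otherwise.

\begin{proposition}[Filtering]\label{prop:filter}
Let $(\cN,\cI)$ be a $p$-system, let $f$ be non-negative and submodular, and let $\delta\in(0,1/10]$. There is a single-pass polynomial time algorithm with the following properties.
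\begin{itemize}
\item It cuts the stream into \emph{early} and \emph{late} elements at a position chosen independently of the arrival order. Every element is early with probability at most $\delta$.
\item It outputs a set $S\in\cI$ of early elements at the cut, and a set $H$ of late elements at the end. It stores $O(\delta^{-2}(r+\log\delta^{-1})\log(r/\delta))$ elements.
\item If $A^*$ is the most valuable independent subset of $S\cup H$, then
\[
c\cdot\bE[f(S)]+\bE[f(A^*)]\ge(1-6\delta)\cdot f(\OPT)\enspace.
\]
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:offline}
An offline $\alpha$-approximation algorithm yields a single-pass algorithm with ratio $(c+\alpha)/(1-6\delta)$ and the above bound on the number of stored elements.
\end{corollary}
\begin{proof}
Run the offline algorithm on $S\cup H$, and return the better of its output $A$ and $S$. The expected value is at least
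\[
\frac{c\cdot\bE[f(S)]+\alpha\cdot\bE[f(A)]}{c+\alpha}\ge\frac{c\cdot\bE[f(S)]+\bE[f(A^*)]}{c+\alpha}\ge\frac{1-6\delta}{c+\alpha}\cdot f(\OPT)\enspace.\qedhere
\]
\end{proof}

Exhaustive search over $S\cup H$ has $\alpha=1$ and takes FPT time. Hence, with $\delta=\eps$, the corollary proves all of Table~\ref{tab} except for its first row. That row and Theorem~\ref{thm:multi} need the second component. For $h\in[0,1]$, let $A(h)$ contain each element of $A$ independently with probability $h$, and let $\varphi_h(A)=\bE[f(A(h))]$.

\begin{proposition}[Boosting]\label{prop:boost}
Let $(\cN,\cI)$ be a matroid, let $f$ be non-negative, monotone and submodular, and let $h,\delta\in(0,1]$. There is a single-pass polynomial time algorithm that is given a set $A\in\cI$, reads a set $\cN'\subseteq\cN$ of known size in random order, and stores $O(r/\delta)$ elements. Its output $T\in\cI$ obeys
\[
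f(O)-\bE[\varphi_h(T)]\le\lambda\cdot\big(f(O)-\varphi_{h/e}(A)\big)
\]
for every independent set $O\subseteq\cN'$. Here $0<\lambda\le e^{-(1-\delta)(h-h/e)}$, and $\lambda$ depends only on $r$, $h$ and $\delta$.
\end{proposition}

Our proofs of these propositions differ from the original ones in two ways.

\paragraph{One probabilistic lemma.}
We split the stream into windows, and replay each algorithm as a sequence of \emph{probes}, each asking whether a given element lies in a given window. A probe succeeds with at least its a priori probability, whatever was learned before (Lemma~\ref{lem:probe}). In the filter, every stored element is probed and at most $r+1$ probes succeed, so few elements are stored. In the boosting algorithm, elements are probed from best to worst, so a good one is soon found. In~\cite{BFLS26} these two facts have unrelated proofs. The second is obtained there by analyzing an offline algorithm, characterizing the window assignments that are consistent with a given execution, and extracting an independent sample. None of these steps is needed here.

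\paragraph{One counting lemma.}
Our filter uses a decreasing sequence of thresholds. Because of this, it suffices to know \emph{how many} optimal elements are blocked by each prefix of $S$, and they never have to be matched to elements of $S$. The count takes a few lines for each class of constraints (Lemma~\ref{lem:count}). It replaces the partition lemma for $p$-systems and the bilevel-swappable systems of~\cite{BFLS26}, along with the two multiple-exchange theorems for matroids used there.

\paragraph{Origins of the ingredients.}
Filtering a random order stream with a greedy solution goes back to~\cite{RZ22,NVZ25}, and the use of a first window to set the scale is from~\cite{NVZ25}. Running a threshold greedy algorithm on a sample and then pruning is the method of~\cite{KMVV15,LV19}. Splitting the optimum into stored and rejected elements, and applying the Lov\'asz extension, follows~\cite{BENW15,NVZ25,BFLS26}. The potential $\varphi_h$ with a growing $h$ is due to Ganz Rozenman et al.~\cite{GKSS26}, and the calculation in Lemmata~\ref{lem:swap} and~\ref{lem:step} condenses its discrete version from~\cite{BFLS26}. Random windows, the reuse of earlier winners, and the fact that conditioning on the past does not make an unselected element less likely to be in the current window come from~\cite{ASS19,LRVZ21}. Lemma~\ref{lem:probe} is the principle of deferred decisions, and our memory bound applies it in the manner of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}.

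\section{Preliminaries}\label{sec:prelim}

\subsection*{Submodular Functions}

We write $S+u=S\cup\{u\}$, $S-u=S\setminus\{u\}$, $f(u\mid S)=f(S+u)-f(S)$ and $f(T\mid S)=f(S\cup T)-f(S)$. The function $f$ is \emph{submodular} if $f(u\mid S)\ge f(u\mid T)$ whenever $S\subseteq T$ and $u\notin T$. It is \emph{monotone} if all marginals are non-negative, and \emph{linear} if $f(S)=\sum_{u\in S}f(\{u\})$ for all $S$.

\begin{lemma}[Lov\'asz~\cite{Lov83}]\label{lem:lovasz}
Let $f$ be submodular, let $Z$ be a random set, and let $y_u=\Pr[u\in Z]$. Then $\bE[f(Z)]\ge\int_0^1f(\{u: y_u\ge x\})\,dx$. In particular, if $f$ is non-negative, $y_u\ge a$ for all $u\in O$, and $y_u\le b$ for all $u\notin O$, then $\bE[f(Z)]\ge(a-b)\cdot f(O)$.
\end{lemma}

\subsection*{Independence Systems}

The family $\cI$ of \emph{independent} sets is non-empty and closed under taking subsets. A \emph{base} of a set is a maximal independent subset of it, and the rank $r$ is the largest size of an independent set. We assume that all singletons are independent, since other elements can be skipped on arrival, and that $r\geq1$. Our proofs use three definitions.
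\begin{itemize}
\item \textbf{$p$-System:} The sizes of two bases of the same set differ by a factor of at most $p$. The $1$-systems are the \emph{matroids}.
\item \textbf{$p$-Exchange:} For all $S,T\in\cI$ there are sets $Y_u\subseteq S\setminus T$ of size at most $p$, one for each $u\in T\setminus S$, such that no element lies in more than $p$ of them, and $(S\setminus\bigcup_{u\in T'}Y_u)\cup T'\in\cI$ for every $T'\subseteq T\setminus S$.
\item \textbf{Matroid $p$-Parity:} The elements $u\in\cN$ correspond to disjoint blocks $v(u)$ of at most $p$ points of some matroid, and $S\in\cI$ exactly when $v(S)=\bigcup_{u\in S}v(u)$ is independent in that matroid.
\end{itemize}
The other classes of Table~\ref{tab} are covered by standard containments (see~\cite[Section~2]{BFLS26}). Matroid $p$-intersections and $p$-matchoids are matroid $p$-parity systems; this includes matroids ($p=1$) and matchings ($p=2$). Matroid $p$-parity, $p$-exchange and $p$-extendible systems are $p$-systems. All these classes are closed under restriction to a subset of $\cN$.

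\begin{lemma}[Brualdi~\cite{Bru69}]\label{lem:brualdi}
For any two bases $A$ and $O$ of a matroid there is a bijection $\pi\colon O\to A$ that is the identity on $A\cap O$, such that $A-\pi(o)+o$ is a base for every $o\in O$.
\end{lemma}

\subsection*{Oracles}

We use the conventions of~\cite{BFLS26}. The algorithms know $n$ and $r$, and have a value oracle and an independence oracle. They may also evaluate $\varphi_h(A)$, which is a value of the multilinear extension of $f$ (see the end of Section~\ref{sec:boost} for how sampling replaces this). Apart from elements, our two components keep only $O(r)$ numbers. The offline algorithms are run on stored elements only, and it is noted in~\cite{BFLS26} that they need only nearly linear working space.

\subsection*{Windows and Probes}

To split a stream into $m$ \emph{windows} $W_1,\dots,W_m$, we draw their sizes from the multinomial distribution with equal probabilities, independently of the stream, and let each window be the next run of elements of that size. The sizes can be drawn one at a time.

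There is an equivalent way to generate the stream together with its windows. Give every element an independent uniform \emph{label} in $[m]$, draw an independent uniform order $\sigma$ of the elements, and list the elements by label, breaking ties by $\sigma$. Indeed, the label counts are multinomial, and given these counts the resulting order is uniform by symmetry. When we discuss probes we use this description and fix $\sigma$, so that only the labels are random.

The \emph{probe} $(u,i)$ asks whether $u\in W_i$, and it \emph{succeeds} if the answer is yes. It is \emph{fresh} if it was not made before and no earlier probe of $u$ has succeeded.

\begin{lemma}\label{lem:probe}
Consider a process that makes fresh probes, choosing each one as a function of the earlier answers. Conditioned on all the earlier answers, the next probe succeeds with probability at least $1/m$.
\end{lemma}
\begin{proof}
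Each answer restricts the label of a single element. Hence, given the answers so far, the label of an element $u$ is uniform over the values that have not been ruled out for it. If $(u,i)$ is fresh, then $i$ is one of these at most $m$ values.
\end{proof}

\section{Algorithms for a Matroid Constraint}

In this section $(\cN,\cI)$ is a matroid and $f$ is monotone. We derive Theorem~\ref{thm:multi} and the first row of Table~\ref{tab} from the two propositions.

\subsection{Multi-pass Algorithm}

Let $\ell=\lceil\ln\delta^{-1}\rceil$ and $T_0=\varnothing$. In pass $j\in[\ell]$, apply Proposition~\ref{prop:boost} with $A=T_{j-1}$ and $h=e^{j-\ell}$ to get $T_j$. The numbers $d_j=f(\OPT)-\bE[\varphi_{e^{j-\ell}}(T_j)]$ lie in $[0,f(\OPT)]$, and the proposition gives
\[
d_j\le\exp\big(-(1-\delta)(e^{j-\ell}-e^{j-1-\ell})\big)\cdot d_{j-1}\enspace.
\]
The exponents telescope and $\varphi_1=f$, so
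\[
f(\OPT)-\bE[f(T_\ell)]=d_\ell\le e^{-(1-\delta)(1-e^{-\ell})}\cdot f(\OPT)\le e^{-1+2\delta}\cdot f(\OPT)\enspace.
\]
Choosing $\delta$ to be a small enough constant multiple of $\eps$ proves Theorem~\ref{thm:multi}.

\subsection{Single-pass Algorithm}

Run the algorithm of Proposition~\ref{prop:filter} with $\delta=\eps$. From the cut onward, run in parallel the algorithm of Proposition~\ref{prop:boost} on the late elements, with $A=S$, $h=1$ and the same $\delta$. Return the better of its output $T$ and an $\alpha$-approximate solution within $S\cup H$. The memory used is within the bound of Theorem~\ref{thm:single}.

Given the early part of the stream, the late elements arrive in a uniformly random order. Thus, Proposition~\ref{prop:boost} applies to the set $O$ of late elements of $\OPT$. Lemma~\ref{lem:lovasz} gives $\bE[f(O)]\ge(1-\delta)f(\OPT)$ and $\varphi_{1/e}(S)\ge f(S)/e$. Therefore, with $\mu=e^{1/e-1}$,
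\begin{align*}
\bE[f(T)]&\ge(1-\lambda)(1-\delta)\cdot f(\OPT)+\frac\lambda e\cdot\bE[f(S)]\\
&\ge(1-\mu-O(\delta))\cdot f(\OPT)+\frac\mu e\cdot\bE[f(S)]\enspace.
\end{align*}
The second inequality holds because the preceding expression is non-increasing in $\lambda$, as $f(S)\le f(\OPT)$, and $\lambda\le\mu+O(\delta)$. For matroids, Proposition~\ref{prop:filter} holds with $c=1$. So the expected value $V$ of the returned set obeys
\[
\Big(1+\frac{\alpha\mu}e\Big)\cdot V\ge\bE[f(T)]+\frac\mu e\cdot\bE[f(A^*)]\ge\Big(1-\mu+\frac\mu e-O(\delta)\Big)\cdot f(\OPT)\enspace.
\]
The ratio $(1+\alpha\mu/e)/(1-\mu+\mu/e)$ equals $1.8003\ldots$ for $\alpha=1$ and $1.9716\ldots$ for $\alpha=\frac e{e-1}$. This gives the first row of Table~\ref{tab}, and so Theorem~\ref{thm:single} follows from the two propositions.

\section{From Offline Algorithms to a Single Pass}\label{sec:filter}

This section proves Proposition~\ref{prop:filter} by analyzing Algorithm~\ref{alg:filter}. Its parameters are
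\[
L=1+\lceil\log_{1+\delta}(r/\delta)\rceil\enspace,\qquad m=\lceil L/\delta\rceil\enspace,\qquad B=\lceil8m(r+1+\ln\delta^{-1})\rceil\enspace.
\]
The elements of the first $L$ windows are the early ones, so every element is early with probability $L/m\le\delta$. Given the thresholds $\tau_i$ of the algorithm, we say that $u$ is \emph{$i$-good} for a set $P$ if $P+u\in\cI$ and $f(u\mid P)>\tau_i$. An element that is $i$-good for $P$ is also $i$-good for every subset of $P$.

\begin{algorithm}[ht]
\caption{\textsc{Threshold Filtering}}\label{alg:filter}
\DontPrintSemicolon
Split the stream into windows $W_1,\dots,W_m$.\;
Let $M\gets\max(\{0\}\cup\{f(u\mid\varnothing):u\in W_1\})$, and $\tau_i\gets M/(1+\delta)^{i-1}$ for $i\in[L]$.\;
Let $S$, $S_1$ and $H$ be empty.\;
\For{$i=2$ \KwTo $L$}{
  \lForEach{arriving $u\in W_i$ that is $i$-good for the current $S$}{add $u$ to $S$.}
  Let $S_i\gets S$.\;
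}
\ForEach{late $u$ that is $i$-good for $S_i$ for some $i\in[L]$}{
  \leIf{$|H|<B$}{add $u$ to $H$}{declare an \emph{overflow}.}
}
\end{algorithm}

The sets $S_i$ are prefixes of $S$ in the order of insertion, and need no separate storage. Hence, the algorithm stores $O(r+B)$ elements, which is the promised bound.

\begin{lemma}\label{lem:overflow}
An overflow occurs with probability at most $\delta$.
\end{lemma}
\begin{proof}
We replay the first $L$ windows using fresh probes. To find $M$, make the probes $(u,1)$ in non-increasing order of $f(u\mid\varnothing)$, stopping at the first success. Then, for $i=2,\dots,L$, go over all of $\cN$ in the order $\sigma$. Probe $(u,i)$ if $u$ is $i$-good for the current $S$ and no probe of $u$ has succeeded yet, and add $u$ to $S$ upon success. This produces the same sets $S_i$ as the algorithm, and at most $r+1$ probes succeed.

Every late element $u$ that is $i$-good for $S_i$ gets probed. If $i=1$, this is because $f(u\mid\varnothing)>M$. If $i\ge2$, it is because the current $S$ is a subset of $S_i$ when the turn of $u$ comes, and no probe of a late element succeeds. So an overflow requires that $B$ probes are made and at most $r+1$ of them succeed. By Lemma~\ref{lem:probe}, this is at most as likely as a $\mathrm{Bin}(B,1/m)$ variable being at most $r+1$. Since $r+1\le B/(2m)$, the Chernoff bound shows that this probability is at most $e^{-B/(8m)}\le\delta$.
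\end{proof}

We say that a set $P$ \emph{blocks} an element $u$ if $P+u\notin\cI$. The next lemma is the only place in this section where the class of the constraint matters. We prove it in Section~\ref{ssc:count}.

\begin{lemma}\label{lem:count}
Let $S$, $O_H$ and $O_L$ be disjoint sets such that $S$ and $O_H\cup O_L$ are independent, and fix an order of $S$. There is a set $S'\subseteq S$ such that $S'\cup O_H\in\cI$ and every prefix $P$ of $S$ blocks at most $k|P|+|P\cap S'|$ elements of $O_L$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
Let $O$ be the set of late elements of $\OPT$ if there is no overflow, and let $O=\varnothing$ otherwise. Apply Lemma~\ref{lem:count} to $S$, $O_H=O\cap H$ and $O_L=O\setminus H$ to get $S'$.

Consider an element $o\in O_L$. It is not $i$-good for $S_i$ for any $i$. Thus, by submodularity, $S_i$ blocks $o$ whenever $f(o\mid S)>\tau_i$. The empty set $S_1$ blocks nothing, so $f(o\mid S)\le\tau_1$, and consequently
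\[
f(o\mid S)\le\tau_L+\sum_{i=2}^L(\tau_{i-1}-\tau_i)\cdot\mathbf1[S_i\text{ blocks }o]\enspace.
\]
Next, for $s\in S$ let $i(s)$ be the index of its window. The marginal of $s$ exceeded $\tau_{i(s)}$ when it was added. So, by submodularity and non-negativity, every $U\subseteq S$ obeys
\[
\sum_{i=2}^L(\tau_{i-1}-\tau_i)\cdot|S_i\cap U|\le\sum_{s\in U}\tau_{i(s)-1}=(1+\delta)\sum_{s\in U}\tau_{i(s)}\le(1+\delta)\cdot f(U)\enspace.
\]
Sum the first inequality over $O_L$, bound the number of blocked elements by Lemma~\ref{lem:count}, and use the second inequality for $U=S$ and $U=S'$. Since $r\tau_L\le\delta M\le\delta f(\OPT)$, we get
\[
\sum_{o\in O_L}f(o\mid S)\le\delta\cdot f(\OPT)+(1+\delta)\big(k\cdot f(S)+f(S')\big)\enspace.
\]
The set $S'\cup O_H$ is an independent subset of $S\cup H$, and so $f(O_H\mid S')\le f(A^*)-f(S')$. Using submodularity and $f(S')\le f(\OPT)$, we conclude that
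\[
f(O\mid S)\le\sum_{o\in O_L}f(o\mid S)+f(O_H\mid S')\le(1+\delta)k\cdot f(S)+f(A^*)+2\delta\cdot f(\OPT)\enspace.
\]
If $f$ is linear, let $Z=O$, so that $f(Z)=f(O\mid S)$. Otherwise, let $Z=S\cup O$, so that $f(Z)=f(S)+f(O\mid S)$. In both cases,
\[
f(Z)\le(1+\delta)c\cdot f(S)+f(A^*)+2\delta\cdot f(\OPT)\enspace.
\]
By Lemma~\ref{lem:overflow}, each element of $\OPT$ is in $Z$ with probability at least $1-2\delta$. Any other element is in $Z$ only if it is early, which has probability at most $\delta$. Lemma~\ref{lem:lovasz} therefore gives $\bE[f(Z)]\ge(1-3\delta)f(\OPT)$. The proposition follows by taking expectations and dividing by $1+\delta$, since $(1-5\delta)/(1+\delta)\ge1-6\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{ssc:count}

For a prefix $P$, let $D$ be the set of elements of $O_L$ that it blocks.

\paragraph{$p$-Systems ($k=p$).}
Take $S'=\varnothing$. The set $P$ is a base of $P\cup D$ and $D$ is independent, so $|D|\le p|P|$.

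\medskip\noindent
In the two remaining cases $k=p-1$, and the required bound reads $|D|\le p|P|-|P\setminus S'|$.

\paragraph{$p$-Exchange systems.}
Take the sets $Y_o$ of the definition for $S$ and $T=O_H\cup O_L$, and let $S'=S\setminus\bigcup_{o\in O_H}Y_o$. Then $S'\cup O_H\in\cI$. For every $o\in D$ the set $Y_o$ meets $P$, because $(S\setminus Y_o)+o$ is independent and $P+o$ is not. There are at most $p|P|$ pairs $(s,o)$ with $s\in P\cap Y_o$. At least $|D|$ of them have $o\in O_L$, and at least $|P\setminus S'|$ of them have $o\in O_H$.

\paragraph{Matroid $p$-parity.}
Build $S'$ greedily: go over $S$ in order, and add each element that keeps $S'\cup O_H$ independent. In the underlying matroid, start from $v(O_H)$, add the blocks of $P$ in order, and then add the blocks of $D$. A block raises the rank by at most its size. It raises the rank by at least one less if it forms a dependent set together with an independent set that is already present. This happens for every $s\in P\setminus S'$ by the greedy rule, and for every $o\in D$ because $P$ blocks $o$. The final set contains the independent set $v(O_H\cup D)$, so
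\[
|v(O_H)|+|v(D)|\le|v(O_H)|+\big(p|P|-|P\setminus S'|\big)+\big(|v(D)|-|D|\big)\enspace.
\]
Rearranging gives the required bound. \qed

\section{Single-pass Boosting}\label{sec:boost}

This section proves Proposition~\ref{prop:boost} by analyzing Algorithm~\ref{alg:boost}. Let
\[
m=\lceil(r+1)/\delta\rceil\enspace,\qquad\gamma=\frac1{m+r}\enspace,\qquad h_i=h\cdot e^{i/m-1}\quad(0\le i\le m)\enspace.
\]
Thus, $h_0=h/e$ and $h_m=h$. Since $\frac1{m+1}\le1-e^{-1/m}\le\frac1m$, we also have
\begin{equation}\label{eq:heights}
\gamma h_i\le h_i-h_{i-1}\le h_i/m\enspace.
\end{equation}
Round $i$ of the algorithm starts with an independent set $A_{i-1}$. A \emph{move} for an element $v$ is an independent set of the form $A_{i-1}$, $A_{i-1}+v$ or $A_{i-1}-u+v$. The \emph{score} $g_i(v)\ge0$ is the maximum of $\varphi_{h_i}(A')-\varphi_{h_i}(A_{i-1})$ over the moves $A'$ for $v$.

\begin{algorithm}[ht]
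\caption{\textsc{Boosting}}\label{alg:boost}
\DontPrintSemicolon
Split the stream into windows $W_1,\dots,W_m$. Let $A_0\gets A$ and $K\gets\varnothing$.\;
\For{$i=1$ \KwTo $m$}{
  If $W_i\ne\varnothing$, add to $K$ the earliest element of $W_i$ among those maximizing $g_i$.\;
  Let $A_i$ be the best move for an element of $K$ maximizing $g_i$, with ties broken by a fixed rule. If $K=\varnothing$, let $A_i\gets A_{i-1}$.\;
}
\Return $T=A_m$.\;
\end{algorithm}

The algorithm stores $O(r+m)=O(r/\delta)$ elements. We replay it using fresh probes. In round $i$, probe $(v,i)$ for the elements $v\in\cN'\setminus K$ in non-increasing order of score, with ties broken by $\sigma$, and stop at the first success. Since $K$ holds only elements of earlier windows at this point, the successful probe finds exactly the element that the algorithm adds to $K$.

Fix an independent set $O\subseteq\cN'$ and a round $i$. In the next two lemmata we condition on the answers to the probes of the earlier rounds. This determines $A_{i-1}$, the scores $g_i$, and the set $K$ at the start of the round. Let $G=\varphi_{h_i}(A_i)-\varphi_{h_i}(A_{i-1})\ge0$ be the gain of the move made.

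\begin{lemma}\label{lem:gain}
$\bE[G]\ge\gamma\sum_{o\in O}g_i(o)$.
\end{lemma}
\begin{proof}
Fix $x\ge0$, and let $t\le r$ be the number of elements of $O$ whose score exceeds $x$. If one of them is already in $K$, then $G>x$. Otherwise, the first $t$ elements in the probing order have scores above $x$, and $G\le x$ only if all their probes fail. By Lemma~\ref{lem:probe}, this has probability at most $(1-1/m)^t\le m/(m+t)$. In both cases $\Pr[G>x]\ge t/(m+t)\ge\gamma t$. The lemma follows by integrating over $x$.
\end{proof}

Let $R=A_{i-1}(h_i)$. Define $w(u)=\bE[f(u\mid R-u)]\ge0$ for every $u\in\cN$, and $w(U)=\sum_{u\in U}w(u)$.

\begin{lemma}\label{lem:swap}
$\sum_{o\in O}g_i(o)\ge h_i\cdot\big(f(O)-\varphi_{h_i}(A_{i-1})-w(A_{i-1})\big)$.
\end{lemma}
\begin{proof}
Extend $A_{i-1}$ and $O$ to bases, and let $\pi$ be the bijection of Lemma~\ref{lem:brualdi}. We claim that every $o\in O$ obeys
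\[
g_i(o)\ge h_i\cdot\big(w(o)-w(\{\pi(o)\}\cap A_{i-1})\big)\enspace.
\]
If $o\in A_{i-1}$, then $\pi(o)=o$ and the right side is zero. Otherwise, consider the move $A_{i-1}-\pi(o)+o$. Removing $\pi(o)$ decreases $\varphi_{h_i}$ by exactly $h_i\cdot w(\{\pi(o)\}\cap A_{i-1})$. Adding $o$ then increases it by $h_i\cdot\bE[f(o\mid R-\pi(o))]\ge h_i\cdot w(o)$. This proves the claim.

Since $\pi$ is injective, the claim gives $\sum_{o\in O}g_i(o)\ge h_i(w(O)-w(A_{i-1}))$. Finally, by submodularity and monotonicity, $w(O)\ge\bE[f(O\mid R)]\ge f(O)-\varphi_{h_i}(A_{i-1})$.
\end{proof}

The increase from $h_{i-1}$ to $h_i$ pays for the term $w(A_{i-1})$. Let $\Delta_i=f(O)-\bE[\varphi_{h_i}(A_i)]$, where the expectation is now unconditional.

\begin{lemma}\label{lem:step}
For every $i\in[m]$, $(1+\gamma h_i)\cdot\Delta_i\le\Delta_{i-1}$.
\end{lemma}
\begin{proof}
Condition again on the earlier rounds. The derivative of $x\mapsto\varphi_x(A_{i-1})$ is $\sum_{u\in A_{i-1}}\bE[f(u\mid A_{i-1}(x)-u)]$. It is non-increasing in $x$ by submodularity, and equals $w(A_{i-1})$ at $x=h_i$. Thus, by~\eqref{eq:heights},
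\[
\varphi_{h_i}(A_{i-1})-\varphi_{h_{i-1}}(A_{i-1})\ge\gamma h_i\cdot w(A_{i-1})\enspace.
\]
Adding the bound on $\bE[G]$ given by Lemmata~\ref{lem:gain} and~\ref{lem:swap}, and then using $G\ge0$, yields
\[
\bE[\varphi_{h_i}(A_i)]-\varphi_{h_{i-1}}(A_{i-1})\ge\gamma h_i\big(f(O)-\varphi_{h_i}(A_{i-1})\big)\ge\gamma h_i\big(f(O)-\bE[\varphi_{h_i}(A_i)]\big)\enspace.
\]
Removing the conditioning gives $\Delta_{i-1}-\Delta_i\ge\gamma h_i\Delta_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
By Lemma~\ref{lem:step}, $\Delta_m\le\lambda\Delta_0$ for $\lambda=\prod_{i=1}^m(1+\gamma h_i)^{-1}$, which is the promised inequality. To bound $\lambda$, note that the choice of $m$ and~\eqref{eq:heights} imply
\[
\ln(1+\gamma h_i)\ge\frac{\gamma h_i}{1+\gamma}=\frac{h_i}{m+r+1}\ge(1-\delta)\cdot\frac{h_i}m\ge(1-\delta)(h_i-h_{i-1})\enspace.
\]
Summing over $i$ gives $\lambda\le e^{-(1-\delta)(h-h/e)}$.
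\end{proof}

\paragraph{Evaluating $\varphi$ by sampling.}
The algorithm evaluates $\varphi$ only on independent sets, where it is the mean of a variable with values in $[0,f(\OPT)]$. So $\mathrm{poly}(n,1/\eta)$ samples per evaluation estimate all the scores of a round to within $\eta f(\OPT)$, except with probability $\eta$. Think of the random bits for each pair of a round and an element as drawn in advance, independently of the labels. The replay can then sort by estimated scores, Lemma~\ref{lem:gain} holds for these scores, and each round loses $O(\eta)f(\OPT)$. Taking $\eta$ to be $\delta$ divided by the total number of rounds preserves both theorems.

\end{document}
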